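\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\oQ}{\overline Q}
\DeclareMathOperator{\Harr}{Harr}
\DeclareMathOperator{\Barr}{Barr}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\coker}{coker}

\title{Harrison homology in positive and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

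\begin{document}

\begin{abstract}
Harrison homology is the homology of the Hochschild complex of a commutative algebra modulo shuffle products. In characteristic zero it is Andr\'e--Quillen homology. Barr showed in 1968 that this fails in characteristic $p$, and Whitehouse showed in 1996 that it still fails when divided powers are also factored out. We determine both theories in all degrees for smooth algebras and flat local complete intersections, over any ground ring and with any coefficients. We also determine them for every Noetherian augmented algebra over a field, with coefficients in that field. For arbitrary flat algebras we find the exact initial range of degrees in which they agree with Andr\'e--Quillen homology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Harrison homology in characteristic zero}

Let $k$ be a commutative ring and let $A$ be a commutative $k$-algebra. The unnormalized Hochschild complex $C(A)$, with $C_n(A)=A\otimes_k A^{\otimes n}$, is a differential graded $A$-algebra under the shuffle product. Let $I$ be its ideal of elements of positive degree. The \emph{Harrison complex} is $Q(A)=I/I^2$, and for an $A$-module $M$ one puts
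\[
\Harr_n(A,M)=H_n(M\otimes_A Q(A)).
\]
The corresponding cohomology was introduced by Harrison \cite{Har62} to study commutative extensions of $A$. Andr\'e \cite{And74} and Quillen \cite{Qui70} later defined groups $D_n(A/k,M)$ by means of simplicial resolutions. The two constructions are related as follows.

\begin{theorem}[Barr \cite{Bar68}, Quillen \cite{Qui70}]
If $k$ is a field of characteristic zero, then $\Harr_n(A,M)\cong D_{n-1}(A/k,M)$, and this group is a direct summand of the Hochschild homology $\HH_n(A,M)$.
\end{theorem}

In particular, the Harrison homology of a smooth algebra then vanishes in degrees $n\ge2$.

\subsection{Harrison homology in positive characteristic}

Barr \cite{Bar68} found that over a field of characteristic $p$ the polynomial ring $k[x]$ has nonzero Harrison cohomology in degree $2p$, and more generally in the degrees $2p^m$. These classes come from the divided powers $\gamma_j$ of the shuffle algebra. He therefore proposed to replace $I^2$ by the submodule $I^{[2]}$ spanned by $I^2$ and all $\gamma_j(x)$, where $j\ge2$ and $x$ has even positive degree. Following \cite{AKM24}, we call $\oQ(A)=I/I^{[2]}$ the \emph{Barr complex} and put
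\[
\Barr_n(A,M)=H_n(M\otimes_A\oQ(A)).
\]
The conjecture that this is Andr\'e--Quillen homology was disproved by Whitehouse \cite{Whi96}, who found a nonzero class in degree $5$ for $\mathbb F_2[x]$.

Recently Agrawalla, Khlaif and Miller \cite{AKM24} identified Grillet's symmetric cochains on a commutative monoid with the beginning of a graded Barr complex. They pointed out that Grillet's comparison theorems in low degrees go well beyond what is known for algebras in general. We are not aware of a computation of either theory in all degrees, even for $\Fp[x]$. The following problem has thus remained open since Barr's example.

\begin{problem}\label{problem}
Determine Harrison and Barr homology when $k$ does not contain $\mathbb Q$, and find the range of degrees in which they agree with Andr\'e--Quillen homology.
\end{problem}

\subsection{Main results}

\subsubsection{Smooth algebras and complete intersections}

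For an $A$-module $N$ we set
\[
G_m(A,N)=\coker\bigl(d\colon N\otimes_AQ_{m+1}(A)\to N\otimes_AQ_m(A)\bigr).
\]
If $N$ is killed by a prime $p$, then $F_*N$ denotes $N$ with $a\in A$ acting as $a^p$. The original action on $N$ makes $G_m(A,F_*N)$ an $A$-module. We write $M[p]$ for the kernel of multiplication by $p$ on $M$.

\begin{theoremx}\label{thm:A}
Let $A$ be a flat $k$-algebra such that $D_s(A/k,-)=0$ for all $s\ge2$. For every $A$-module $M$ and every $n\ge3$ there are natural isomorphisms
\begin{align}
\Harr_n(A,M)&\cong\bigoplus_{n=2ip}G_{2i}\bigl(A,F_*(M/pM)\bigr)\oplus\bigoplus_{n=2ip+2}G_{2i+1}\bigl(A,F_*(M[p])\bigr),\label{eq:harr}\\
\Barr_n(A,M)&\cong\bigoplus_{n=2ip+1}G_{2i+1}\bigl(A,F_*(M/pM)\bigr)\oplus\bigoplus_{n=2ip+2}G_{2i+1}\bigl(A,F_*(M[p])\bigr).\label{eq:barr}
\end{align}
Each sum runs over the primes $p$ and integers $i\ge1$ that satisfy the indicated equation. In particular, $\Harr_n(A,M)=0$ for all odd $n\ge3$.
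\end{theoremx}

The hypothesis holds for polynomial algebras, smooth algebras and flat local complete intersections \cite{Qui70}. The degrees $n=1,2$ are covered by Theorem \ref{thm:C} below. For the algebra studied by Barr and Whitehouse we obtain the following statement, and \S\ref{sec:explicit} gives all the graded dimensions.

\begin{corollary}\label{cor:line}
Let $k$ be a field of characteristic $p$ and let $n\ge2$. The space $\Harr_n(k[x],k)$ is infinite dimensional if $n=2ip$ or $n=2ip+2$ for some $i\ge1$, and is zero otherwise. The space $\Barr_n(k[x],k)$ is infinite dimensional if $n=2ip+1$ or $n=2ip+2$ for some $i\ge1$, and is zero otherwise.
\end{corollary}

\subsubsection{Arbitrary singularities}

Let $k$ be a field of characteristic $p$, and let $A$ be a Noetherian $k$-algebra with a maximal ideal $\mathfrak m$ such that $A/\mathfrak m=k$. For $n\ge1$ let $\pi_n$ be the quotient of $\Tor^A_n(k,k)$ by products and divided powers. Its dimension is the $n$th deviation $\varepsilon_n$ of the local ring $A_{\mathfrak m}$. Put $Q_m=k\otimes_AQ_m(A)$ and $B_m=dQ_{m+1}$, and write $F^*$ for extension of scalars along the Frobenius map.

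\begin{theoremx}\label{thm:B}
For every $i\ge1$ there are natural exact sequences
\begin{gather*}
0\to F^*(Q_{2i}/B_{2i})\to\Harr_{2ip}(A,k)\to\pi_{2ip}\to0,\\
0\to\pi_{2ip+2}\to\Harr_{2ip+2}(A,k)\to F^*B_{2i}\to0,
\end{gather*}
and $\Harr_n(A,k)\cong\pi_n$ in all other degrees. The natural map $\pi_n\to\Barr_n(A,k)$ is injective. Its cokernel is $F^*B_{2i}$ if $n=2ip+1$ or $n=2ip+2$ with $i\ge1$, and is zero otherwise.
\end{theoremx}

Thus much of the characteristic zero theory survives away from two residue classes modulo $2p$.

\begin{corollary}\label{cor:ci}
Let $k$ be a field of characteristic $p$.
\begin{enumerate}
\item For $A$ as in Theorem \ref{thm:B}, the map $\Harr^n(A,k)\to\HH^n(A,k)$ is injective unless $n=2ip$ or $n=2ip+2$ with $i\ge1$. In each excluded degree it fails to be injective for $A=k[x]$.
\item Fix an odd integer $n\ge3$. A finitely generated $k$-algebra $A$ is a local complete intersection if and only if $\Harr_n(A,M)=0$ for all $A$-modules $M$.
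\end{enumerate}
\end{corollary}

\subsubsection{Comparison with Andr\'e--Quillen homology}

Our last result answers the second part of Problem \ref{problem}.

\begin{theoremx}\label{thm:C}
Let $A$ be any flat $k$-algebra. Let $p$ be a prime, and let $M$ be an $A$-module on which every prime less than $p$ acts invertibly. Then there are natural isomorphisms
\begin{align*}
\Harr_n(A,M)&\cong D_{n-1}(A/k,M)\qquad(1\le n\le 2p-1),\\
\Barr_n(A,M)&\cong D_{n-1}(A/k,M)\qquad(1\le n\le 2p),
\end{align*}
and neither range can be enlarged. With $N=F_*(M/pM)$, the next groups fit into exact sequences
\begin{gather*}
D_{2p}(A/k,M)\to G_2(A,N)\to\Harr_{2p}(A,M)\to D_{2p-1}(A/k,M)\to0,\\
D_{2p+1}(A/k,M)\to G_3(A,N)\to\Barr_{2p+1}(A,M)\to D_{2p}(A/k,M)\to0.
\end{gather*}
\end{theoremx}

For $p=2$ there is no condition on $M$. So Barr homology is Andr\'e--Quillen homology through degree $4$ for every flat algebra, and Whitehouse's counterexample lies in the lowest possible degree. When both $A$ and $M$ are arbitrary, we obtain in higher degrees a spectral sequence with explicit first page (Proposition \ref{prop:ss}), but not a closed formula.

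\subsubsection{Method}

We decompose the shuffle algebra, with its differential and divided powers, as the tensor product of its homology with explicit acyclic algebras. The factors are built from two operations on chains, which we construct once in a free simplicial ring. Both kinds of indecomposables can then be read off.

Several ingredients are classical. Modulo $p$ the acyclic factors are constructions of Cartan \cite{Car55} and Tate \cite{Tat57}, and one of our operations is modeled on Cartan's transpotence. Over a field and with trivial coefficients, the Harrison complex is dual to the complex of primitives of a differential Hopf algebra. The failure of primitives to commute with homology in characteristic $p$ was studied by Browder \cite{Bro63}. The extra classes in Barr homology are dual analogues of the classes $\tau_k$ and $\sigma_k$ that Cohen, Moore and Neisendorfer \cite{CMN79} found in free differential graded Lie algebras.

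\subsection{Organization of the paper}

\begin{itemize}
\item \S\ref{sec:review} collects the facts on divided powers and shuffle algebras that we need.
\item \S\ref{sec:structure} introduces the two operations and proves the tensor decomposition.
\item \S\ref{sec:indec} computes the homology of the indecomposables. This gives Theorem \ref{thm:B} and the polynomial case of Theorem \ref{thm:A}.
\item \S\ref{sec:AQ} uses simplicial resolutions to prove Theorems \ref{thm:A} and \ref{thm:C}.
\item \S\ref{sec:explicit} proves the corollaries and gives dimension formulas.
\end{itemize}

\section{Review of divided powers and shuffle algebras}\label{sec:review}

\subsection{Algebras with divided powers}

Our references are \cite{Car55,GL69,Avr98}. A \emph{$\Gamma$-algebra} over a commutative ring $R$ is a nonnegatively graded, graded-commutative $R$-algebra in which odd elements have square zero and elements of even positive degree have divided powers. These satisfy the usual rules, among them
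\[
x^j=j!\,\gamma_j(x),\quad \gamma_a(x)\gamma_b(x)=\tbinom{a+b}{a}\gamma_{a+b}(x),\quad \gamma_j(x+y)=\sum_{a+b=j}\gamma_a(x)\gamma_b(y).
\]
Moreover $\gamma_j(xy)=x^j\gamma_j(y)$ for even $x,y$, and $\gamma_j(xy)=0$ for odd $x,y$ and $j\ge2$. In a \emph{DG $\Gamma$-algebra} the differential is a derivation with $d\gamma_j(x)=\gamma_{j-1}(x)\,dx$. The free $\Gamma$-algebra $R\langle X\rangle$ on a positively graded set $X$ is the tensor product of the exterior algebra on the odd variables and the divided power algebra on the even variables.

We call a DG $\Gamma$-algebra $C$ \emph{connected} if $C_0=R$ and $dC_1=0$. In that case we define $I$, $I^{[2]}$, $Q(C)$ and $\oQ(C)$ as in the introduction. Both $Q$ and $\oQ$ commute with base change and turn tensor products into direct sums. The module $\oQ(R\langle X\rangle)$ is free on $X$.

Suppose that $R$ is a $\Zp$-algebra and that $v$ is an even variable. Write $\gamma_p^l$ for the $l$th iterate of $\gamma_p$. If $m=\sum a_lp^l$ with $0\le a_l<p$, then $\gamma_m(v)$ is a unit multiple of $\prod_l(\gamma_p^lv)^{a_l}$. Also $(\gamma_p^lv)^p=p!\,\gamma_p^{l+1}v$, and $p$ divides $\binom{p^l}{a}$ for $0<a<p^l$. It follows that
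\begin{equation}\label{eq:onevar}
Q(R\langle v\rangle)=Rv\oplus\bigoplus_{l\ge1}(R/p)\,\gamma_p^lv,\qquad
\Fp\langle v\rangle=\bigotimes_{l\ge0}\Fp[\gamma_p^lv]/\bigl((\gamma_p^lv)^p\bigr).
\end{equation}

\subsection{Chains on a simplicial ring}

Let $S$ be a simplicial commutative ring and let $C(S)$ be its unnormalized chain complex. The Eilenberg--Mac Lane shuffle map makes $C(S)$ a DG $\Gamma$-algebra, naturally in $S$.

We recall the reason, since we will use the same argument again. Let $U(m)$ be the simplicial ring that is, in each degree, the polynomial ring over $\Z$ on the simplices of $\Delta^m$. An element $x\in S_m$ is the same as a morphism $U(m)\to S$. If $m>0$ is even, the symmetric group on $j$ letters permutes the shuffles in $x^j$ freely and does not change the corresponding terms. Taking one term from each orbit defines $\gamma_j(x)$. The required identities can be checked in tensor products of the rings $U(m)$. These are torsion free, so that $\gamma_j(x)=x^j/j!$ there.

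The simplex $\Delta^m$ is simplicially contractible, and a functor applied degreewise preserves simplicial homotopies. Hence
\begin{equation}\label{eq:universal}
H_n(C(U(m)))=0\qquad\text{for all }n>0.
\end{equation}
In particular, $\gamma_j(dz)$ is a boundary whenever $j\ge1$ and $z$ has odd degree at least $3$. So the divided powers pass to the homology of $C(S)$.

\subsection{The Hochschild complex}

For a commutative $A$-algebra $R$, the complex $C(A,R)=R\otimes_AC(A)$ is the chain complex of the simplicial ring with terms $R\otimes_kA^{\otimes n}$. It is connected. As a $\Gamma$-algebra it equals $R\otimes_k\Sh(A)$. Here, for a $k$-module $V$, we denote by $\Sh(V)$ the module $\bigoplus_nV^{\otimes n}$ with the signed shuffle product. Its divided power $\gamma_j(x)$ is the signed sum of those shuffles of $x^{\otimes j}$ that keep the first letters of the $j$ blocks in order. We write $[a_1|\cdots|a_n]$ for $a_1\otimes\cdots\otimes a_n$.

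The next lemma is the signed form of a theorem of Radford \cite{Rad79}.

\begin{lemma}\label{lem:free}
Let $V$ be a free $k$-module with a totally ordered basis. Then $\Sh(V)$ is the free $\Gamma$-algebra on the Lyndon words $\ell$ together with the concatenations $\ell\ell$, where $\ell$ is a Lyndon word of odd length.
\end{lemma}

\begin{proof}
By base change we may take $k=\Z$. Every word $w$ is uniquely the concatenation of $e_1$ copies of $\ell_1$, then $e_2$ copies of $\ell_2$, and so on, where $\ell_1>\dots>\ell_r$ are Lyndon words. By \cite[Theorem 6.1]{Reu93}, every shuffle of these $\sum e_i$ factors is lexicographically at most $w$, and exactly $\prod e_i!$ of them equal $w$. The latter must therefore be the shuffles that permute equal factors as blocks.

Put $m_i=\gamma_{e_i}(\ell_i)$ if $\ell_i$ has even length. If it has odd length, write $e_i=2f+\epsilon$ with $\epsilon\in\{0,1\}$ and put $m_i=\ell_i^{\,\epsilon}\cdot\gamma_f(\ell_i\ell_i)$. Blocks of even length are permuted without signs. Blocks of odd length are permuted with the same signs as single letters $a$. If $a_j$ denotes the word consisting of $j$ letters $a$, then
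\[
a_2\cdot a_{2f}=(f+1)\,a_{2f+2},\qquad a_1\cdot a_{2f}=a_{2f+1},
\]
so that $a_1^\epsilon\cdot\gamma_f(a_2)=a_{2f+\epsilon}$. Hence $m_1\cdots m_r$ equals $w$ plus a combination of smaller rearrangements of $w$. A word has finitely many rearrangements, so these products form a basis. They are exactly the standard monomials in the stated generators.
\end{proof}

\begin{lemma}\label{lem:formal}
Let $k$ be a field. Suppose that $A$ is as in Theorem \ref{thm:B}, or that $A$ is a polynomial algebra augmented by sending its variables to $0$. Then there is a set $X$ of cycles such that $k\langle X\rangle\to C(A,k)$ is a quasi-isomorphism. In the first case $X$ has $\varepsilon_n$ elements of degree $n$. In the second case it consists of the elements $[x]$, where $x$ runs over the variables.
\end{lemma}

\begin{proof}
The homology of $C(A,k)$ is $\Tor^A(k,k)$. For a polynomial algebra this is the exterior algebra on the classes $[x]$.

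In the first case put $O=A_{\mathfrak m}$. By the theorem of Gulliksen and Schoeller, the minimal free resolution of $k$ over $O$ is a DG $\Gamma$-algebra $O\langle X\rangle$, with $\varepsilon_n$ variables of degree $n$ (see \cite[\S\S6.3, 7.1]{Avr98}). The bar resolution of $k$ over $O$ is the chain complex of a simplicial commutative ring, so it is also a DG $\Gamma$-algebra. By its exactness we can construct, one variable at a time, a morphism of DG $\Gamma$-algebras from $O\langle X\rangle$ to it. This map of free resolutions is a homotopy equivalence. Tensoring with $k$ shows that $H(C(O,k))\cong k\langle X\rangle$ as a $\Gamma$-algebra. Since $C(A,k)\to C(O,k)$ is a quasi-isomorphism, it remains to represent the generators by cycles of $C(A,k)$.
\end{proof}

\section{Structure of the shuffle algebra}\label{sec:structure}

In this section we fix a prime $p$, and $R$ denotes a $\Zp$-algebra.

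\subsection{Two operations on chains}

\begin{lemma}\label{lem:ops}
For $i\ge1$ there are maps $\tau\colon S_{2i+1}\to S_{2ip+1}$ and $\theta\colon S_{2i+1}\to S_{2ip+2}$, natural in the simplicial commutative ring $S$, such that
\[
d\tau(z)=\gamma_p(dz),\qquad d\theta(z)=z\,\gamma_{p-1}(dz)-p\,\tau(z).
\]
They are given by homogeneous polynomials of degree $p$ in the images of $z$ under simplicial operators.
\end{lemma}

\begin{proof}
It suffices to define them on the universal element $z$ of $U(2i+1)$. The complex $C(U(2i+1))$ is graded by polynomial degree, and we work in its part of degree $p$. The element $\gamma_p(dz)$ is a cycle, so $\tau(z)$ exists by \eqref{eq:universal}. Since $d(z\gamma_{p-1}(dz))=p\,\gamma_p(dz)$, the element $z\gamma_{p-1}(dz)-p\tau(z)$ is also a cycle. So $\theta(z)$ exists for the same reason.
\end{proof}

We fix such operations from now on.

\subsection{Elementary algebras}

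For $n\ge1$ we define a connected DG $\Gamma$-algebra $E(n)$ with a variable $b$ of degree $n$ such that $db=0$. If $n$ is odd, we put
\[
E(n)=R\langle b,z_0\rangle,\qquad dz_0=b.
\]
If $n$ is even, we write $b_j=\gamma_p^jb$ and put
\begin{gather*}
E(n)=R\langle b,z_0,z_1,\dots,w_0,w_1,\dots\rangle,\\
dz_j=b_j,\qquad dw_j=z_j\gamma_{p-1}(b_j)-pz_{j+1}.
\end{gather*}
Thus $z_j$ has degree $np^j+1$ and $w_j$ has degree $np^{j+1}+2$.

\begin{lemma}\label{lem:acyclic}
The unit $R\to E(n)$ is a chain homotopy equivalence.
\end{lemma}

\begin{proof}
For odd $n$ this follows from $d\gamma_l(z_0)=\gamma_{l-1}(z_0)\,b$.

Let $n$ be even. By base change we may take $R=\Zp$. Each $E(n)_m$ is free of finite rank, so by Nakayama's lemma it suffices to show that $E(n)/p$ has homology $\Fp$. By \eqref{eq:onevar}, this algebra is the tensor product over $j$ of the DG algebras $\bigl(\Fp[b_j]/(b_j^p)\bigr)\langle z_j,w_j\rangle$. Dropping the index $j$, we have
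\[
d\bigl(zb^a\gamma_l(w)\bigr)=b^{a+1}\gamma_l(w)\quad(0\le a\le p-2),\qquad d\gamma_{l+1}(w)=-zb^{p-1}\gamma_l(w).
\]
These formulas pair off all basis monomials other than $1$.
\end{proof}

Let $S$ be a simplicial commutative $R$-algebra. By Lemma \ref{lem:ops}, each $z\in S_{n+1}$ determines a morphism of DG $\Gamma$-algebras
\begin{equation}\label{eq:Ez}
E(n)\to C(S),\qquad b\mapsto dz,\quad z_j\mapsto\tau^j(z),\quad w_j\mapsto\theta(\tau^j(z)),
\end{equation}
where only $b$ and $z_0$ occur if $n$ is odd.

\begin{definition}
We say that $C(S)$ is \emph{standard} if there are a set $X$ of homogeneous cycles of positive degree and subsets $Z_{n+1}\subset S_{n+1}$ for $n\ge1$ such that the maps \eqref{eq:Ez} give an isomorphism
\[
R\langle X\rangle\otimes\bigotimes_{n\ge1}\ \bigotimes_{z\in Z_{n+1}}E(n)\longrightarrow C(S).
\]
\end{definition}

This property is preserved by base change, because $\tau$ and $\theta$ are natural.

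\subsection{The decomposition theorem}

\begin{theorem}\label{thm:structure}
Let $k$ be a field of characteristic $p$, and let $A$ and $X$ be as in Lemma \ref{lem:formal}. Then $C=C(A,k)$ is standard, with this set $X$.
\end{theorem}

\begin{proof}
We choose the sets $Z_{n+1}$ by induction. Suppose that $Z_2,\dots,Z_n$ have been chosen, and let $D$ be the tensor product of $k\langle X\rangle$ with the corresponding algebras $E(m)$, $m<n$. The induction hypothesis is that $f\colon D\to C$ is bijective in degrees less than $n$. It holds for $n=1$. By Lemmas \ref{lem:formal} and \ref{lem:acyclic}, the map $f$ is a quasi-isomorphism.

\medskip\noindent\textbf{Step 1: $f$ is injective on $I^{[2]}(D)_n$.}
Both $D$ and $C$ are free $\Gamma$-algebras, the latter by Lemma \ref{lem:free}. Let $D'$ and $C'$ be the free $\Gamma$-subalgebras on the variables of degree less than $n$. They contain all elements of degree less than $n$, so $f$ maps $D'$ to $C'$. Define a morphism of $\Gamma$-algebras $g\colon C'\to D'$ by sending each variable to its preimage under $f$. Then $fg$ is the identity. Since $f$ is injective in degrees less than $n$, the map $gf$ fixes the variables of $D'$, so it is the identity as well. The claim follows because $I^{[2]}(D)_n=D'_n$.

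\medskip\noindent\textbf{Step 2: $f$ is injective on $D_n$.}
As $p=0$ in $k$, the differential of $\oQ(D)$ sends each $z_0$ to $b$ and all other variables to zero. The variables $b$ of $D$ have degree less than $n$. Hence $dD_{n+1}\subset I^{[2]}(D)_n$.

Now let $x\in D_n$ with $f(x)=0$. Then $f(dx)=0$, so $dx=0$. As $f$ is a quasi-isomorphism, $x$ is a boundary. It therefore lies in $I^{[2]}(D)_n$, and $x=0$ by Step 1.

\medskip\noindent\textbf{Step 3: $C_n=f(D_n)+dC_{n+1}$.}
Let $c\in C_n$. By the induction hypothesis $dc=f(y)$ for a cycle $y$ of $D$. As $f$ is injective on homology, $y=dx$ for some $x\in D_n$. Then $c-f(x)$ is a cycle. As $f$ is surjective on homology, this cycle lies in $f(D_n)+dC_{n+1}$.

\medskip
By Step 3 we can choose $Z_{n+1}\subset C_{n+1}$ so that the elements $dz$, $z\in Z_{n+1}$, form a basis of a complement of $f(D_n)$ in $C_n$. Adjoining the corresponding factors $E(n)$ changes nothing below degree $n$, and in degree $n$ it adds exactly their variables $b$. By Step 2 the extended map is bijective in degrees at most $n$.
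\end{proof}

\begin{corollary}\label{cor:standard}
Let $k$ be a $\Zp$-algebra and let $P$ be a polynomial $k$-algebra on any set $Y$. Then $C(P)$ is standard over $R=P$, with $X$ concentrated in degree $1$.
\end{corollary}

\begin{proof}
We first treat $C=C(\Zp[Y],\Zp)$, where the variables act as $0$. It has an extra grading by the monomials in $Y$, and for each degree and each monomial the corresponding component is free of finite rank. Apply Theorem \ref{thm:structure} to $C/p$. The operations $\tau$ and $\theta$ are homogeneous, so in its proof we may choose the elements of $Z_{n+1}$ homogeneous for the extra grading. Lift them to homogeneous elements of $C$. The resulting morphism to $C$ respects both gradings and is an isomorphism modulo $p$. On each component it is a map between free $\Zp$-modules of the same finite rank, and hence it is an isomorphism.

In general, $C(P)$ is the bar construction of the augmented $P$-algebra $P\otimes_kP$. This is a polynomial algebra over $P$ on the elements $1\otimes y-y\otimes1$, $y\in Y$, which the augmentation sends to $0$. So the simplicial ring underlying $C(P)$ is obtained from the one underlying $C$ by base change to $P$.
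\end{proof}

\section{Homology of the indecomposables}\label{sec:indec}

\subsection{Explicit bases}

Let $C=C(S)$ be standard over a $\Zp$-algebra $R$. Let $\mathcal V$ be the set of elements $\gamma_p^lv$, where $l\ge0$ and $v$ is an even variable other than the variables $b$. Let $\mathcal U$ be the set of the variables $z_j$, $j\ge0$, of all factors $E(n)$ with $n$ even. The elements of $\mathcal V$ have even degree at least $2$, and those of $\mathcal U$ have odd degree at least $3$.

\begin{proposition}\label{prop:bases}
For every $R$-module $M$ we have
\begin{align*}
H(M\otimes_RQ(C))&=\bigoplus_{x\in X}Mx\oplus\bigoplus_{v\in\mathcal V}(M/pM)\,\gamma_p(v)\oplus\bigoplus_{u\in\mathcal U}M[p]\,\theta(u),\\
H(M\otimes_R\oQ(C))&=\bigoplus_{x\in X}Mx\oplus\bigoplus_{u\in\mathcal U}(M/pM)\,\tau(u)\oplus\bigoplus_{u\in\mathcal U}M[p]\,\theta(u).
\end{align*}
If $pR=0$, then $Q(C)$, $dQ(C)$ and $Q(C)/dQ(C)$ are free $R$-modules. A basis of the last module consists of $\mathcal V$, $\mathcal U$ and the odd elements of $X$.
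\end{proposition}

\begin{proof}
By \eqref{eq:onevar}, the module $Q(C)$ has one summand $R$ for each variable, and one summand $R/p$ for each $\gamma_p^lv$ with $v$ an even variable and $l\ge1$. The differential of $\gamma_p^lv$ lies in $I^2$. Hence $Q(C)$ is the direct sum of the following complexes:
\begin{enumerate}
\item the module $Rx$, for each $x\in X$;
\item the contractible complex $Rz_0\to Rb$, for each factor $E(n)$;
\item the module $(R/p)\gamma_p(v)$, for each $v\in\mathcal V$;
\item the complex $Rw_j\xrightarrow{-p}Rz_{j+1}\xrightarrow{\ 1\ }(R/p)b_{j+1}$, for each $z_j\in\mathcal U$.
\end{enumerate}
In (4) we have $w_j=\theta(z_j)$ and $z_{j+1}=\tau(z_j)$. To obtain $\oQ(C)$ we delete the summands (3) and the last term of each complex (4). All assertions can be read off from this list.
\end{proof}

\subsection{Linearity of the operations}

These bases depend on choices. To obtain natural isomorphisms we show that $\gamma_p$, $\tau$ and $\theta$ induce \emph{$p$-linear} maps, that is, additive maps $\phi$ with $\phi(rx)=r^p\phi(x)$. We write $Q=Q(C)$, $\oQ=\oQ(C)$ and $G_m=Q_m/dQ_{m+1}$. In each of $H(Q)$, $H(\oQ)$ and $G_m$ we denote by $\Pi$ the image of the cycles of $C$.

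\begin{proposition}\label{prop:linear}
If $pR=0$, then for $i\ge1$ the operations induce $p$-linear maps
\begin{gather*}
\gamma_p\colon G_{2i}\to H_{2ip}(Q),\\
\tau\colon G_{2i+1}/\Pi\to H_{2ip+1}(\oQ)/\Pi,\qquad
\theta\colon G_{2i+1}/\Pi\to H_{2ip+2}(Q)/\Pi.
\end{gather*}
\end{proposition}

\begin{proof}
The rules for divided powers show that $\gamma_p\colon C_{2i}\to Q_{2ip}$ is $p$-linear, vanishes on $I^2$ and takes values in cycles. It sends boundaries to boundaries by Lemma \ref{lem:ops}. This gives the first map.

Put $\omega(z)=z\gamma_{p-1}(dz)$. We have $d\tau(z)=\gamma_p(dz)$ and $d\theta(z)=\omega(z)$, so $\tau(z)$ is a cycle of $\oQ$ and $\theta(z)$ is a cycle of $Q$. By homogeneity, $\tau(rz)=r^p\tau(z)$ and $\theta(rz)=r^p\theta(z)$. If $dz=0$, both elements are cycles of $C$, so their classes lie in $\Pi$.

It remains to prove additivity and vanishing on $I^2$. We use the following observation: if $c\in C$ satisfies $dc\in d(I^2)$, then $c$ is congruent modulo $I^2$ to a cycle of $C$, so its class lies in $\Pi$.

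Let $z,z'\in C_{2i+1}$ and put $b=dz$, $b'=dz'$. Since $p=0$ in $R$, the Leibniz rule gives
\begin{align*}
\gamma_p(b+b')-\gamma_p(b)-\gamma_p(b')&=d\sum_{a=1}^{p-1}\frac1a\,z\,\gamma_{a-1}(b)\,\gamma_{p-a}(b'),\\
\omega(z+z')-\omega(z)-\omega(z')&=d\sum_{a=1}^{p-1}\frac1a\,zz'\,\gamma_{a-1}(b)\,\gamma_{p-1-a}(b').
\end{align*}
Both sums lie in $I^2$, which proves additivity.

Finally let $z=xy$ with $x,y\in I$, where $x$ is odd and $y$ is even. Then $dz=(dx)y-x\,dy$. Using $x^2=0$ and $y^p=(dx)^p=0$, we find
\[
\omega(z)=0,\qquad\gamma_p(dz)=-x(dx)^{p-1}\gamma_{p-1}(y)\,dy=d\bigl(x(dx)^{p-1}\gamma_p(y)\bigr).
\]
So the classes of $\theta(z)$ and $\tau(z)$ lie in $\Pi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

The algebra $C=C(A,k)$ is standard by Theorem \ref{thm:structure}. Its homology is $k\langle X\rangle$, so the elements of $X$ of degree $n$ form a basis of $\pi_n$. Proposition \ref{prop:bases} shows that $\pi_n\to\Barr_n(A,k)$ is injective with image $\Pi$. If $2p\nmid n$, then $Q(k\langle X\rangle)_n=\pi_n$ by \eqref{eq:onevar}, and in the same way $\pi_n$ maps isomorphically onto $\Pi\subset\Harr_n(A,k)$.

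The remaining classes in Proposition \ref{prop:bases} are $\gamma_p(v)$, $\tau(u)$ and $\theta(u)$, of degrees $2ip$, $2ip+1$ and $2ip+2$. They are the images of the bases $\mathcal V$ and $\mathcal U$ of the modules $G_{2i}$ and $G_{2i+1}/\Pi$. Hence the maps of Proposition \ref{prop:linear} give natural isomorphisms
\begin{gather*}
F^*G_{2i}\cong\ker\bigl(\Harr_{2ip}(A,k)\to\Barr_{2ip}(A,k)=\pi_{2ip}\bigr),\\
F^*(G_{2i+1}/\Pi)\cong\Barr_{2ip+1}(A,k)/\Pi\cong\Harr_{2ip+2}(A,k)/\Pi\cong\Barr_{2ip+2}(A,k)/\Pi.
\end{gather*}
The map to $\pi_{2ip}$ is surjective, since the elements of $X$ are cycles of $Q$. Finally $H_{2i+1}(Q)=\Pi$, so $d$ identifies $G_{2i+1}/\Pi$ with $B_{2i}$. \qed

\subsection{Polynomial algebras}

\begin{proposition}\label{prop:poly}
Let $k$ be any commutative ring and let $P$ be a polynomial $k$-algebra. Then \eqref{eq:harr} and \eqref{eq:barr} hold for $A=P$ and all $n\ge2$. The isomorphisms are natural in $M$ and with respect to all homomorphisms of polynomial $k$-algebras.
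\end{proposition}

\begin{proof}
Suppose first that $k$ is a $\Zp$-algebra, so that no other prime contributes to the right-hand sides. By Corollary \ref{cor:standard} we can apply Proposition \ref{prop:bases}, with $X$ in degree $1$. It shows that for $n\ge2$ the groups vanish outside the stated degrees, and that the natural maps
\begin{gather*}
\Harr_{2ip}(P,M)\to\Harr_{2ip}(P,M/pM),\\
\Barr_{2ip+1}(P,M)\to\Barr_{2ip+1}(P,M/pM),\\
\Harr_{2ip+2}(P,M[p])\to\Harr_{2ip+2}(P,M)\to\Barr_{2ip+2}(P,M)
\end{gather*}
are bijective. We may therefore assume that $pM=0$.

Apply Proposition \ref{prop:linear} to $C(P,P/p)$. Its homology is generated as an algebra in degree $1$, so $\Pi=0$ in degrees at least $2$. Thus the formulas
\[
m\otimes v\mapsto m\otimes\gamma_p(v),\qquad m\otimes u\mapsto m\otimes\tau(u),\qquad m\otimes u\mapsto m\otimes\theta(u)
\]
define natural maps from $G_{2i}(P,F_*M)$ and $G_{2i+1}(P,F_*M)$ to the homology groups in question. They are bijective by Proposition \ref{prop:bases}.

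For general $k$, let $H$ be $\Harr_n(P,M)$ or $\Barr_n(P,M)$ with $n\ge2$. Its localization $H_{(p)}$ is computed by the previous case and is killed by $p$. So $H$ is a torsion group, and $H=\bigoplus_pH_{(p)}$.
\end{proof}

\section{Comparison with Andr\'e--Quillen homology}\label{sec:AQ}

In this section $A$ is flat over $k$, and $P_\bullet\to A$ is its standard simplicial resolution by polynomial $k$-algebras. By definition, $D_s(A/k,M)=H_s(M\otimes_{P_\bullet}\Omega_{P_\bullet/k})$.

\subsection{A spectral sequence}

\begin{lemma}\label{lem:flat}
For every $t$ and every $A$-module $M$, the simplicial module $M\otimes_{P_\bullet}Q_t(P_\bullet)$ is a resolution of $M\otimes_AQ_t(A)$. The same holds for $\oQ_t$.
\end{lemma}

\begin{proof}
For a $k$-module $V$, let $T(V)$ be $M\otimes_kQ(\Sh(V))_t$ or $M\otimes_k\oQ(\Sh(V))_t$. The functor $T$ commutes with filtered colimits. It suffices to show that $T(V_\bullet)$ resolves $T(V)$ whenever $V_\bullet$ is a projective simplicial resolution of a flat module $V$.

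Any two such resolutions are simplicially homotopy equivalent, and $T$ preserves simplicial homotopies \cite{DP61}. So the assertion does not depend on the choice of $V_\bullet$. For free $V$ it holds with the constant resolution. The resolution by iterated free modules commutes with filtered colimits, and by Lazard's theorem a flat module is a filtered colimit of free modules.
\end{proof}

\begin{proposition}\label{prop:ss}
There is a natural first quadrant spectral sequence
\[
E^1_{s,t}=\Harr_t(P_s,M)\Longrightarrow\Harr_{s+t}(A,M),\qquad s\ge0,\ t\ge1,
\]
with $E^2_{s,1}=D_s(A/k,M)$, and with the rows $t\ge2$ of $E^1$ given by \eqref{eq:harr}. The same holds for Barr homology, with \eqref{eq:barr} in place of \eqref{eq:harr}.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:flat}, the total homology of the double complex $M\otimes_{P_s}Q_t(P_s)$ is $\Harr_*(A,M)$. We filter by $s$. We have $\Harr_1(P_s,M)=M\otimes_{P_s}\Omega_{P_s/k}$, and Proposition \ref{prop:poly} gives the other rows. The proof for $\oQ$ is the same.
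\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

By the hypothesis on $M$, the primes less than $p$ do not contribute to \eqref{eq:harr} or \eqref{eq:barr}. Put $t_0=2p$ for Harrison homology and $t_0=2p+1$ for Barr homology. The rows $1<t<t_0$ of the spectral sequence vanish. So the edge map from the homology $H_n$ to $E^2_{n-1,1}$ is bijective for $n<t_0$, and there is an exact sequence
\[
E^2_{t_0,1}\to E^2_{0,t_0}\to H_{t_0}\to E^2_{t_0-1,1}\to0.
\]
The row $t_0$ is $G_2(P_\bullet,N)$ in the first case and $G_3(P_\bullet,N)$ in the second. Since $H_0$ commutes with cokernels, Lemma \ref{lem:flat} gives
\begin{equation}\label{eq:H0}
H_0(G_m(P_\bullet,N))=G_m(A,N)
\end{equation}
for every $m$ and every $A$-module $N$. This proves the isomorphisms and the exact sequences. The ranges cannot be enlarged because of Corollary \ref{cor:line}, which we deduce from Proposition \ref{prop:poly} in \S\ref{sec:explicit}. \qed

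\subsection{Proof of Theorem \ref{thm:A}}

Fix a prime $p$. For a polynomial algebra $P$, let $\mathcal Q_m$, $\mathcal B_m$ and $\mathcal H_m$ be the chains, boundaries and homology of $Q(P)/p$ in degree $m$, and put $\mathcal G_m=\mathcal Q_m/\mathcal B_m$. We regard these as functors of $P$. Their values are free $P/p$-modules by Proposition \ref{prop:bases}. Hence the sequences
\begin{gather}
0\to\mathcal B_m\to\mathcal Q_m\to\mathcal G_m\to0,\label{eq:ses1}\\
0\to\mathcal H_m\to\mathcal G_m\to\mathcal B_{m-1}\to0\label{eq:ses2}
\end{gather}
remain exact after tensoring with any module. Call such a functor $\mathcal F$ \emph{acyclic} if
\[
H_s(N\otimes_{P_\bullet}\mathcal F(P_\bullet))=0\qquad\text{for all }s\ge1\text{ and all $A/p$-modules }N.
\]
Each $\mathcal Q_m$ is acyclic by Lemma \ref{lem:flat}. We show by induction that $\mathcal B_m$ is acyclic for $m\ge1$ and that $\mathcal G_m$ is acyclic for $m\ge2$.

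We have $\mathcal G_1(P)=\Omega_{P/k}/p$. For $s\ge1$ the sequence \eqref{eq:ses1} and the hypothesis on $A$ therefore give
\[
H_s(N\otimes_{P_\bullet}\mathcal B_1(P_\bullet))\cong D_{s+1}(A/k,N)=0.
\]
Now let $m\ge2$. By Proposition \ref{prop:poly}, the functor $\mathcal H_m$ is either zero or isomorphic to $F^*\mathcal G_{m'}$ for some $m'$ with $2\le m'<m$. Since $N\otimes_PF^*\mathcal G_{m'}=F_*N\otimes_P\mathcal G_{m'}$, the induction hypothesis shows that $\mathcal H_m$ is acyclic. Then $\mathcal G_m$ is acyclic by \eqref{eq:ses2}, and $\mathcal B_m$ is acyclic by \eqref{eq:ses1}. This completes the induction.

Applying this to every prime, we see that both spectral sequences of Proposition \ref{prop:ss} have $E^2_{s,t}=0$ for $s\ge1$ and $t\ge2$. By hypothesis $E^2_{s,1}=0$ for $s\ge2$. So for $n\ge3$ the homology in degree $n$ is $E^2_{0,n}$. By \eqref{eq:H0} this is the right-hand side of \eqref{eq:harr} or \eqref{eq:barr}. \qed

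\section{Applications and explicit formulas}\label{sec:explicit}

Throughout this section $k$ is a field of characteristic $p$.

\subsection{Proof of Corollary \ref{cor:line}}

By Proposition \ref{prop:poly} it suffices to show that $G_m(k[x],k)$ is infinite dimensional for every $m\ge2$. This space maps onto $B_{m-1}$. For $c\ge1$ consider the word
\[
u_c=[x^{c}|x^{2c}|x^{4c}|\cdots|x^{2^{m-1}c}].
\]
Its boundary is a signed sum of $m-1$ words. Each of them has distinct letters, and no two have the same set of letters. A word with distinct letters is a Lyndon word for a suitable order on the monomials, so it is nonzero in $Q_{m-1}$ by Lemma \ref{lem:free}. As $Q_{m-1}$ is graded by the multiset of letters, $du_c\ne0$ in $Q_{m-1}$. These boundaries have different total degrees in $x$, so they are linearly independent. \qed

\subsection{Proof of Corollary \ref{cor:ci}}

The map in (1) is the $k$-linear dual of $\HH_n(A,k)\to\Harr_n(A,k)$. By Theorem \ref{thm:B} the latter map is surjective outside the excluded degrees. For $A=k[x]$ we have $\HH_n(A,k)=0$ for $n\ge2$, so the last assertion of (1) follows from Corollary \ref{cor:line}.

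In (2), the vanishing for a local complete intersection is part of Theorem \ref{thm:A}. Conversely, suppose that $\Harr_n(A,-)=0$. Let $\kappa$ be the residue field at a maximal ideal of $A$. The complex $C(A,\kappa)$ is also the Hochschild complex of the augmented $\kappa$-algebra $\kappa\otimes_kA$ with coefficients in $\kappa$. By Theorem \ref{thm:B}, the corresponding local ring of $\kappa\otimes_kA$ has $\varepsilon_n=0$. Halperin \cite{Hal87} proved that a Noetherian local ring with a vanishing deviation is a complete intersection. For finitely generated algebras, being a complete intersection at a point is unaffected by extension of the ground field. Hence $A$ is a complete intersection at every maximal ideal. \qed

\subsection{Graded dimensions}

Let $A=k[x_1,\dots,x_r]$, graded by total degree, with Hilbert series $h(t)=(1-t)^{-r}$. By Witt's formula, the Lyndon words of length $m$ in the monomials of $A$ have generating series
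\[
\lambda_m(t)=\frac1m\sum_{e\mid m}\mu(e)\,h(t^e)^{m/e}.
\]
By Lemma \ref{lem:free} and \eqref{eq:onevar}, the Hilbert series of $Q_m$ satisfies
\[
q_m(t)=\lambda_m(t)+\lambda_{m/2}(t^2)+q_{m/p}(t^p),
\]
where the second term is present only if $m\equiv2\pmod4$ and the third only if $2p\mid m$.

Let $g_m(t)$ and $\eta_m(t)$ be the Hilbert series of $Q_m/B_m$ and of $\Harr_m(A,k)$. Then $g_1(t)=\eta_1(t)=rt$. For $m\ge2$, Proposition \ref{prop:poly} and the sequences \eqref{eq:ses1} and \eqref{eq:ses2} give
\[
\eta_m(t)=\begin{cases}g_{2i}(t^p)&\text{if }m=2ip,\ i\ge1,\\ g_{2i+1}(t^p)&\text{if }m=2ip+2,\ i\ge1,\\0&\text{otherwise,}\end{cases}
\qquad g_m=\eta_m+q_{m-1}-g_{m-1}.
\]
These recursions determine all the series. The spaces $\Barr_{2ip+1}(A,k)$ and $\Barr_{2ip+2}(A,k)$ both have Hilbert series $g_{2i+1}(t^p)$.

For example, when $r=1$ we find
\[
g_2(t)=1+\sum_{m\ge2}t^m,\qquad g_3(t)=t+\sum_{m\ge2}\lfloor m/2\rfloor\,t^m.
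\]
So the space $\Harr_{2p}(k[x],k)$ of Barr's example has Hilbert series $g_2(t^p)$, with a basis formed by $\gamma_p[1|1]$ and the elements $\gamma_p[x|x^{m-1}]$ for $m\ge2$. The space $\Barr_5(\mathbb F_2[x],\mathbb F_2)$ of Whitehouse's example has Hilbert series $g_3(t^2)$.

\end{document}
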